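\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}

\begin{document}
\title{Efficiency in Multiple-Type Housing Markets\\ without Non-Bossiness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For multiple-type housing markets, \citet{feng2023} characterizes the bundle top-trading-cycles mechanism (bTTC) by \textsl{individual rationality}, \textsl{strategy-proofness}, \textsl{non-bossiness}, and \textsl{pairwise efficiency}, and states that \textsl{non-bossiness} cannot be dropped. We prove that it can. On every domain that contains the lexicographic preferences, the other three properties single out bTTC. The mechanism proposed as a counterexample is manipulable.

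We then let the set of types that two agents may swap range over an arbitrary family $\F$. On every such domain, the resulting efficiency property is compatible with \textsl{individual rationality} and \textsl{strategy-proofness} if and only if the sets in $\F$ are disjoint and preferences satisfy a choice-separability condition. If these sets also cover all types, the mechanism is unique: it runs top trading cycles on each set separately.
\end{abstract}

\section{Introduction}
\subsection{A motivating example and main results}

\noindent\textbf{Teaching duties.} Each lecturer in a department has a course, a time slot, and a room, and the department wants to reassign them without payments. Once the new schedule is out, two lecturers may discover that both would gain by swapping their entire duties, or only their courses, or their slots and rooms together. Which of these swaps can the department rule out, if nobody may be made worse off and nobody should gain by lying?\medskip

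This is a multiple-type housing market \citep{moulin1995}. With one type, the top-trading-cycles mechanism (TTC) is the only \textsl{individually rational} and \textsl{strategy-proof} mechanism that leaves no mutually beneficial swap \citep{ekici2024}. With several types, \textsl{Pareto efficiency} is out of reach \citep{konishi2001}, and \citet{feng2023} studies two weaker requirements.\footnote{All statements about \citet{feng2023}, including the numbering, refer to the arXiv version.} Ruling out improvements within one type leads to coordinatewise TTC (cTTC). Ruling out swaps of entire bundles, called \textsl{pairwise efficiency}, leads to bundle TTC (bTTC), in which endowments are traded whole. The second characterization assumes \textsl{non-bossiness} as well, and Feng presents the need for it as a difference between one type and several.

Our first result is that there is no such difference. On every domain containing the lexicographic preferences, only bTTC satisfies \textsl{individual rationality}, \textsl{strategy-proofness}, and \textsl{pairwise efficiency} (Theorem~\ref{thm:bttc}).

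We next take any family $\F$ of sets of types, and require that no two agents gain by swapping their objects of the types in some $B\in\F$. When $\F$ is a partition, the only candidate is the mechanism that runs TTC on each block (Theorem~\ref{thm:partition}). This contains both of Feng's characterizations. Finally, for every family and every domain containing the lexicographic preferences, we determine whether a mechanism exists (Theorem~\ref{thm:frontier}).

\subsection{Contributions}

\noindent\textbf{The role of \textsl{non-bossiness}.} Feng's argument for bTTC, like the characterization of cTTC by \citet{fkk2024}, uses \textsl{non-bossiness} to keep the whole allocation fixed while reports are modified. Without it, a modification preserves only the bundle of the agent who makes it. We modify reports in an order that lets \textsl{individual rationality} preserve the few assignments we need. The example that Feng offers against Theorem~\ref{thm:bttc} is not \textsl{strategy-proof} (Appendix~\ref{app:indep}).\medskip

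\noindent\textbf{Efficiency and incentives.} From five efficiency properties, \citet{feng2023} draws the informal conclusion that improvements must be confined either to single types or to all types together. Theorem~\ref{thm:frontier} decides the matter for all properties defined by swaps of sets of types. For separable preferences the conclusion is right, except that any one set of types also works. For additive preferences every partition works.\medskip

\noindent\textbf{Maximal domains.} \citet{wang2026} finds the largest domain containing the lexicographic preferences on which \textsl{individual rationality}, \textsl{strategy-proofness}, \textsl{non-bossiness}, and \textsl{unanimity} are compatible. Our domain condition is Wang's, with blocks in place of types, and our proof of its necessity adapts Wang's construction. We allow arbitrary families of types and do not assume \textsl{non-bossiness}.

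\subsection{Organization}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} discusses related work and the limits of the results, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} proves the theorems. Appendix~\ref{app:indep} treats the independence of the properties.

\section{Preliminaries}\label{sec:model}
\subsection{Multiple-type housing markets}
The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$, and the set of types is $T=\{1,\dots,m\}$. Agent $i$ owns one object $o_i^t$ of each type $t$. We write $O^t=\{o_i^t:i\in N\}$, and $e_i=(o_i^1,\dots,o_i^m)$ for his \textit{endowment}. A \textit{bundle} consists of one object of each type. An \textit{allocation} $x$ gives each agent $i$ a bundle $x_i$, and gives each object to exactly one agent. For $B\subseteq T$, $x_i^B$ is the part of $x_i$ with types in $B$, and $x_i^{-B}$ is the rest.

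Agent $i$ has a linear order $R_i$ over bundles, with strict part $P_i$. The set of all such orders is the \textit{strict} domain $\mathcal R$. We use three subdomains.
\begin{itemize}
\item $R_i$ is \textit{separable} if there are linear orders $R_i^t$ on the sets $O^t$ such that $x_i\mathrel{R_i}y_i$ whenever $x_i^t\mathrel{R_i^t}y_i^t$ for all $t$.
\item $R_i$ is \textit{additive} if it is represented by a sum of utilities of objects.
\item $R_i$ is \textit{lexicographic} if there are linear orders $R_i^t$ and an \textit{importance order} on $T$ such that two bundles are compared by the most important type in which they differ.
\end{itemize}
Lexicographic preferences are additive, and additive preferences are separable. A \textit{rich domain} is a product $\D=\D_1\times\dots\times\D_n$ in which each $\D_i\subseteq\mathcal R$ contains all lexicographic preferences. The four domains above are rich.

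\subsection{Mechanisms and their properties}
A \textit{mechanism} $f$ assigns an allocation $f(R)$ to each profile $R\in\D$. In the following definitions, all profiles range over $\D$.\medskip

\noindent\textbf{Individual rationality}: $f_i(R)\mathrel{R_i}e_i$ for all $R$ and $i$.\medskip

\noindent\textbf{Strategy-proofness}: $f_i(R)\mathrel{R_i}f_i(R_i',R_{-i})$ for all $R$, $i$, and $R_i'$.\medskip

\noindent\textbf{Non-bossiness}: $f_i(R)=f_i(R_i',R_{-i})$ implies $f(R)=f(R_i',R_{-i})$.\medskip

Let $\F$ be a nonempty family of nonempty subsets of $T$.\medskip

\noindent\textbf{$\F$-pairwise efficiency}: at no $R$ are there $B\in\F$ and agents $i,j$ such that, for $x=f(R)$, both $(x_j^B,x_i^{-B})\mathrel{P_i}x_i$ and $(x_i^B,x_j^{-B})\mathrel{P_j}x_j$.\medskip

The stronger \textsl{$\F$-coalitional efficiency} also rules out longer cycles of agents, each of whom gains by replacing his $B$-part with that of the next agent. For $\F=\{T\}$ these two properties are called \textsl{pairwise efficiency} and \textsl{coalitional efficiency}. For the family of all singletons they are Feng's \textsl{pairwise coordinatewise efficiency} and \textsl{coordinatewise efficiency}.

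\subsection{TTC extensions}
In a market with one type, TTC lets each remaining agent point to the owner of his favorite remaining object, carries out a cycle, removes it, and repeats \citep{shapley1974}. The outcome does not depend on the order in which cycles are removed. TTC is \textsl{individually rational}, \textsl{Pareto efficient}, and \textsl{strategy-proof} \citep{roth1982}.

Suppose that $\F=\{B_1,\dots,B_p\}$ consists of disjoint sets, called \textit{blocks}, and let $B_0$ be the set of remaining types. For $a\in N^p$, let $e_i(a)$ be the bundle made up of $e_i^{B_0}$ and the parts $e_{a_b}^{B_b}$, $b=1,\dots,p$. A preference $R_i$ determines a \textit{block ranking} $\succ_i^b$ of $N$ by
\[
j\succ_i^b k\iff (e_j^{B_b},e_i^{-B_b})\mathrel{P_i}(e_k^{B_b},e_i^{-B_b}).
\]

\noindent\textbf{The $\F$-TTC mechanism.} For each $b\geq1$, treat each $e_j^{B_b}$ as one object owned by $j$, and run TTC with the rankings $\succ_i^b$. The types in $B_0$ are not traded.\medskip

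For $\F=\{T\}$ this is bTTC. For singleton blocks covering $T$ and separable preferences it is cTTC, which goes back to \citet{wako2005}.

We call $R_i$ \textit{$\F$-choice separable} if, for all sets $M_1,\dots,M_p\subseteq N$ containing $i$, the best bundle in $\{e_i(a):a\in M_1\times\dots\times M_p\}$ is the one in which each $a_b$ is the $\succ_i^b$-best element of $M_b$. For the partition into singletons, this is the endowment-anchored choice separability of \citet{wang2026}. Additive preferences always satisfy the condition, and so does every preference when $p=1$.

Let $R_i$ be $\F$-choice separable. Suppose that $a_{b'}\succeq_i^{b'}i$ for all $b'$, and that $a'$ differs from $a$ only in coordinate $b$. Taking $M_{b'}=\{i,a_{b'},a'_{b'}\}$ for all $b'$ gives
\begin{equation}\label{eq:one}
e_i(a')\mathrel{P_i}e_i(a)\iff a'_b\succ_i^b a_b.
\end{equation}

\begin{lemma}\label{lem:exist}
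If the members of $\F$ are disjoint and all admissible preferences are $\F$-choice separable, then $\F$-TTC is \textsl{individually rational}, \textsl{strategy-proof}, and \textsl{$\F$-coalitionally efficient}.
\end{lemma}
\begin{proof}
Fix $R_{-i}$. Let $M_b$ be the set of owners whose block-$b$ endowment $i$ can get from TTC by submitting some ranking. It contains $i$, and we call it his \textit{TTC menu}. Every report gives him some $e_i(a)$ with $a\in\prod_bM_b$. The truthful report gives him the $\succ_i^b$-best element of each $M_b$, hence the best of these bundles, one of which is $e_i$. This proves the first two properties. By \eqref{eq:one}, an improving cycle for $B_b$ would be a Pareto improvement over TTC in block $b$.
\end{proof}

\section{Results}\label{sec:results}
We start from two known results. Neither is used in our proofs.

\begin{result}[\citealp{ekici2024}]\label{res:ekici}
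With one type, TTC is the unique \textsl{individually rational}, \textsl{strategy-proof}, and \textsl{pairwise efficient} mechanism.
\end{result}

\begin{result}[\citealp{feng2023}, Theorems 1, 3, 4, 5, and 8]\label{res:feng}
Among \textsl{individually rational} and \textsl{strategy-proof} mechanisms:
\begin{itemize}
\item[(a)] on the separable domain, cTTC is the unique \textsl{(pairwise) coordinatewise efficient} one;
\item[(b)] on the lexicographic, separable, and strict domains, bTTC is the unique one that is \textsl{pairwise efficient} and \textsl{non-bossy}.
\end{itemize}
\end{result}

\subsection{Pairwise efficiency}
Result~\ref{res:ekici} extends to any number of types with no additional property.

\begin{theorem}\label{thm:bttc}
On every rich domain, a mechanism satisfies
\begin{itemize}
\item \textsl{individual rationality},
\item \textsl{strategy-proofness}, and
\item \textsl{pairwise efficiency}
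\end{itemize}
if and only if it is bTTC.
\end{theorem}

The proof is in Appendix~\ref{app:bttc}. The difficulty is to show that endowments are never split. Suppose that a group of agents keeps its objects of type $t$ to itself but loses another object to an outsider. We follow the type-$t$ objects backwards from that outsider, and let each agent we meet insist on the object he holds. This builds a trading cycle and preserves the loss, however the rest of the allocation moves. A maximality argument then shows that the loss cannot occur. The same procedure, applied twice more, shows that every top cycle trades whole endowments.

\begin{remark}[\textbf{Non-bossiness}]
Since bTTC is \textsl{non-bossy}, Theorem~\ref{thm:bttc} shows that this property follows from the other three. This corrects Remark~5 of \citet{feng2023}. Result~\ref{res:feng}(b) itself is unaffected.\hfill$\diamond$
\end{remark}

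\subsection{Efficiency within blocks}
The two parts of Result~\ref{res:feng} are the extreme cases of one statement.

\begin{theorem}\label{thm:partition}
Let $\F$ be a partition of $T$, and let $\D$ be a rich domain of $\F$-choice separable preferences. A mechanism on $\D$ satisfies
\begin{itemize}
\item \textsl{individual rationality},
\item \textsl{strategy-proofness}, and
\item \textsl{$\F$-pairwise efficiency}
\end{itemize}
if and only if it is $\F$-TTC.
\end{theorem}

Appendix~\ref{app:partition} derives this by applying Theorem~\ref{thm:bttc} to one block at a time. The absence of \textsl{non-bossiness} from Theorem~\ref{thm:bttc} is what permits the reduction: we never have to verify that property within a block.

\subsection{Other efficiency properties}
We now allow the sets in $\F$ to overlap or to leave types uncovered, and put no restriction on preferences beyond richness.

\begin{theorem}\label{thm:frontier}
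Let $\F$ be any nonempty family of nonempty sets of types, and let $\D$ be a rich domain. An \textsl{individually rational}, \textsl{strategy-proof}, and \textsl{$\F$-pairwise efficient} mechanism exists on $\D$ if and only if
\begin{itemize}
\item[(i)] the members of $\F$ are pairwise disjoint, and
\item[(ii)] for each $i$, every preference in $\D_i$ is $\F$-choice separable.
\end{itemize}
The same holds for \textsl{$\F$-coalitional efficiency}.
\end{theorem}

Sufficiency is Lemma~\ref{lem:exist}, and necessity is proved in Appendix~\ref{app:frontier}. On the usual domains the answer is explicit.

\begin{corollary}\label{cor:table}
\textsl{$\F$-pairwise efficiency} is compatible with \textsl{individual rationality} and \textsl{strategy-proofness} exactly in the following cases.
\begin{center}\upshape
\begin{tabular}{|l|l|}\hline
Domain & Condition on $\F$\\\hline
lexicographic or additive & its members are pairwise disjoint\\\hline
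separable & it has one member, or all its members are singletons\\\hline
strict & it has one member\\\hline
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
Condition (ii) holds in the listed cases. It remains to violate it for the other disjoint families. Let $p\ge2$, and write $[j,k]$ for the bundle $e_1(j,k,1,\dots,1)$. On the strict domain, a preference of agent~1 that ranks $[2,2]$ first and $[1,1]$ second violates (ii).

On the separable domain, suppose that $B_1$ contains distinct types $t,u$, and take $v\in B_2$. Let $\alpha,\beta,\gamma\in\{0,1\}$ indicate whether a bundle contains $o_2^t$, $o_1^u$, $o_2^v$, respectively. Rank bundles by $\alpha+2\beta+\gamma+2\alpha\gamma$, and break ties by a lexicographic preference that puts these three objects first in their types. This preference is separable. The values of $[1,1]$, $[2,1]$, $[1,2]$, $[2,2]$ are $2,1,3,4$. So the block rankings select $[1,2]$ from these four bundles, while the best one is $[2,2]$.
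\end{proof}

Corollary~\ref{cor:table} contains the impossibility results of \citet[Theorems 2, 5, and 7, and Observation 1]{feng2023}.

\section{Discussion}\label{sec:discussion}
\subsection{Significance}
Return to the lecturers, and suppose that their preferences are additive. The department can rule out swaps of courses and, at the same time, swaps of slots together with rooms. There is exactly one way to do so. It cannot also rule out swaps of rooms alone, or of entire duties. If preferences are only known to be separable, even the first two goals conflict.

\subsection{Related characterizations}
\citet{fkk2024} characterize cTTC using \textsl{non-bossiness} and \textsl{unanimity}, which requires choosing an allocation that is everyone's favorite when there is one. \citet{wang2026} extends this to the maximal domain. For the partition into singletons, Theorems~\ref{thm:partition} and~\ref{thm:frontier} reach Wang's domain and mechanism from a different list of properties. The other partitions are not covered by those results, because $\F$-TTC violates \textsl{unanimity} once a block contains two types. Running TTC in separate submarkets is also the idea behind the segmented trading cycles of \citet{papai2003}. There an agent brings at most one object to each submarket, whereas here he brings a package.

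\subsection{Scope}
The freedom to report different importance orders is essential. If all agents must report lexicographic preferences with one common importance order, then cTTC is \textsl{pairwise efficient} too, so Theorem~\ref{thm:bttc} fails. Uniqueness also needs $\F$ to cover $T$: otherwise, on the additive domain, both $\F$-TTC and $(\F\cup\{B_0\})$-TTC have the three properties. Finally, our proofs use the fact that each agent receives exactly one object of each type. We do not settle Feng's question of whether bTTC has a similar characterization when objects have no types.

\section{Conclusion}\label{sec:conclusion}
\textsl{Non-bossiness} is not needed to characterize bTTC. More generally, on a rich domain, an \textsl{individually rational} and \textsl{strategy-proof} mechanism can eliminate swaps of prescribed sets of types precisely when those sets are disjoint and agents' choices separate across them. When the sets cover all types, it must run TTC on each of them.

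\appendix
\section{Appendix: proofs}\label{app:proofs}

We abbreviate \textsl{individual rationality} and \textsl{strategy-proofness} to IR and SP. An agent \textit{holds} what $f$ gives him at the profile under consideration. His \textit{menu} is the set of bundles he receives from some report, with the other reports fixed. Under SP he holds the best bundle in his menu. He \textit{can obtain} an object if it belongs to a bundle in his menu.

We often replace reports one at a time by simpler ones, as do \citet{sethuraman2016}, \citet{fkk2024}, and \citet{feng2023}. The next observation supports these replacements. It holds because, under SP, an agent receives any bundle in his menu when he ranks it first.

\begin{lemma}\label{lem:menu}
Let $f$ and $g$ satisfy SP, and fix $R_{-i}$. Let $\mathcal S\subseteq\D_i$ be such that every bundle is ranked first by some member of $\mathcal S$. If $f_i(R_i,R_{-i})=g_i(R_i,R_{-i})$ for all $R_i\in\mathcal S$, then $i$ has the same menu under $f$ and $g$, and the equality holds for all $R_i\in\D_i$.
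\end{lemma}

\subsection{Auxiliary results}\label{app:aux}
In Appendices~\ref{app:aux} and~\ref{app:bttc}, $f$ is a mechanism on a rich domain that satisfies IR, SP, and \textsl{pairwise efficiency}. Agents whose reports are not specified may report anything.

A preference is \textit{$t$-first} if it is lexicographic and $t$ is its most important type. Its \textit{top object} is then its best object of type $t$. A $t$-first agent holds the best type-$t$ object he can obtain, and by IR this is at least as good as his own.

We use two kinds of report. Let $Q$ be a possibly empty set of type-$t$ objects that agent $i$ cannot obtain.
\begin{itemize}
\item Suppose that $i$ holds $x_i$. He \textit{switches to $t$ behind $Q$} by reporting a $t$-first preference that ranks the objects in $Q$ first, then $x_i^t$, then $o_i^t$ (if different), and that ranks $x_i^u$ first in every other type $u$. He still holds $x_i$, since every bundle he now ranks higher contains an object in $Q$. If $Q$ is empty, we say that he \textit{switches to $t$}.
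\item Let $c\in O^t\setminus Q$ be another agent's object. The report $\langle Q,c\rangle$ is $t$-first, ranks the objects in $Q$ first, then $c$, then $o_i^t$, and ranks $i$'s own object first in every other type. With this report he holds $c$ if he can obtain it, and otherwise holds $e_i$ by IR. If $Q$ is empty, we write $\langle c\rangle$.
\end{itemize}
Ranking an unobtainable object first and changing the importance order are devices from \citet{feng2023}. The next lemma is also a step of Feng's proof, one that does not use \textsl{non-bossiness}.

\begin{lemma}\label{lem:two}
If two agents report lexicographic preferences and each owns the other's top object, then both hold their top objects.
\end{lemma}
\begin{proof}
Let $i,j$ report $R_i,R_j$, with top objects $c_i,c_j$. Suppose first that they report $\langle c_i\rangle$ and $\langle c_j\rangle$ instead. If $i$ held $e_i$, then $j$ would hold $e_j$, and both would gain by swapping. So $i$ holds $c_i$, and he still does after returning to $R_i$. Then $j$ does not hold $e_j$, so he holds $c_j$, and he still does after returning to $R_j$. The claim for $i$ is symmetric.
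\end{proof}

The following procedure takes the place of \textsl{non-bossiness}.\medskip

\noindent\textbf{Tracing type $t$ from $(K,Q,c_1)$.} Fix a profile $R$ and a set $K\subseteq N$. Let $Q\subseteq O^t$ consist of objects that no agent outside $K$ holds at any profile agreeing with $R$ on $K$. Suppose that, at $R$, an agent $r_1\notin K$ holds an object $c_1$ owned by a member of $K$. We change reports one at a time.

First, $r_1$ reports $\langle Q,c_1\rangle$ if $c_1$ has type $t$, and $\langle c_1\rangle$ otherwise. Given $r_1,\dots,r_k$, let $h$ be the current holder of $o_{r_k}^t$. If $h\in K\cup\{r_1\}$, stop. Otherwise put $r_{k+1}=h$ and $c_{k+1}=o_{r_k}^t$, and let $r_{k+1}$ report $\langle Q,c_{k+1}\rangle$.

\begin{lemma}\label{lem:trace}
After each change, $r_1,\dots,r_k$ are distinct agents outside $K$, and each $r_\ell$ holds $c_\ell$. In particular, the procedure stops.
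\end{lemma}
\begin{proof}
We use induction on $k$. Agent $r_k$ held $c_k$ before his change, so he holds it afterwards. If $r_\ell$ holds $c_\ell=o^t_{r_{\ell-1}}$, then $r_{\ell-1}$ does not hold his endowment, so he holds $c_{\ell-1}$. Hence each $r_\ell$ holds $c_\ell$. In particular none of $r_2,\dots,r_k$ holds $o_{r_k}^t$, so the next agent, if there is one, is new.
\end{proof}

A set of agents $K$ is \textit{closed} at a profile if its members hold only objects owned by members of $K$. Equivalently, they hold all these objects. It is \textit{$t$-contained} if each member is $t$-first, and every type-$t$ object that he ranks above his own is owned by a member of $K$.

\begin{lemma}\label{lem:closed}
Every $t$-contained set is closed.
\end{lemma}
\begin{proof}
Among all profiles and $t$-contained sets that are not closed, choose a pair with $|K|$ maximal. Let $Q=\{o_i^t:i\in K\}$. By IR, the members of $K$ hold all of $Q$, whatever the others report. Some $r_1\notin K$ holds an object $c_1$ owned in $K$, of a type $s\ne t$.

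Trace type $t$ from $(K,Q,c_1)$. No member of $K$ holds $o_{r_k}^t$, so the procedure stops with $h=r_1$. Let $r_1$ switch to $t$ behind $Q$. He still holds $c_1$. Now every member of $C=\{r_1,\dots,r_k\}$ is $t$-first and ranks $Q$ first, and $K\cup C$ is $t$-contained. By maximality, $K\cup C$ is closed. Since $c_1$ is held outside $K$, some $i\in K$ holds an object $o_j^s$ with $j\notin K$, and hence $j\in C$.

Let $i$ switch to $s$. He keeps his bundle, which contains an object in $Q$. The other members of $K$ hold objects in $Q$ by IR. So $K$ still holds all of $Q$. But $j$ owns the top object of $i$, so by Lemma~\ref{lem:two} he can obtain $o_i^t\in Q$. As he is $t$-first and ranks $Q$ first, he holds an object in $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:own}
An agent who holds one of his own objects holds his entire endowment.
\end{lemma}
\begin{proof}
If $i$ holds $o_i^t$, let him switch to $t$. He keeps his bundle and $\{i\}$ is $t$-contained, so Lemma~\ref{lem:closed} applies.
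\end{proof}

A report of agent $i$ is \textit{$t$-locked} if it is $t$-first and ranks $o_i^t$ first or second among the type-$t$ objects. Its top object is then called his \textit{target}. A report is \textit{locked} if it is $t$-locked for some $t$. The report $\langle c\rangle$ is locked, and a switch to $t$ produces a $t$-locked report. By IR and Lemma~\ref{lem:own},
\begin{equation}\label{eq:lock}
\text{a locked agent holds his target or holds his endowment.}
\end{equation}

A \textit{cycle} is a cyclic sequence of distinct agents, and $\sigma(i)$ denotes the successor of $i$ in it. It is \textit{fully executed} if each member $i$ holds $e_{\sigma(i)}$. It is a \textit{locked cycle} if each member is locked and his target is owned by his successor. If a member of a locked cycle with at least two agents holds his endowment, then by \eqref{eq:lock} so does his predecessor. Thus either all members hold their targets or all hold their endowments.

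\begin{lemma}\label{lem:cycle}
A locked cycle in which every member is $t$-locked is fully executed.
\end{lemma}
\begin{proof}
Let $C=(i_1,\dots,i_q)$ be such a cycle. For $q=1$, use \eqref{eq:lock}. Let $q\ge2$.\smallskip

\noindent\textbf{Step 1.} \textit{All members hold their targets.} We use induction on $q$, with the shortcut argument familiar from the one-type case \citep[see][]{ekici2024,feng2023}. Lemma~\ref{lem:two} covers $q=2$. Let $q\ge3$, and suppose that all members hold their endowments. Then $i_1$ cannot obtain $o_{i_2}^t$. He can obtain $o_{i_3}^t$, by the induction hypothesis for the cycle without $i_2$. Let him report a $t$-first preference beginning with $o_{i_2}^t,o_{i_3}^t$. He then holds $o_{i_3}^t$, so $i_2$ holds $e_{i_2}$. Both gain by swapping bundles, a contradiction.\smallskip

\noindent\textbf{Step 2.} \textit{No endowment is split.} By Lemma~\ref{lem:closed}, $C$ is closed. Suppose that $i\in C$ holds $o_j^s$, where $j\in C$ and $j\neq\sigma(i)$. By Step~1 and Lemma~\ref{lem:own}, $s\ne t$ and $j\ne i$. Let $i$ switch to $s$. Then $K=(i,j,\sigma(j),\dots,\sigma^{-1}(i))$ is a locked cycle. As long as its members keep their reports, $o_i^t$ is held by $i$ or by $\sigma^{-1}(i)$, so we may take $Q=\{o_i^t\}$.

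Agent $i$ holds his new target, so all members of $K$ hold theirs. Moreover, $i$ still holds $o_{\sigma(i)}^t$. Hence $o_j^t$ is held outside $K$. Trace type $t$ from $(K,Q,o_j^t)$. At the end, $r_1$ holds $o_j^t$, so again all members of $K$ hold their targets. The holder of $o_{r_k}^t$ is therefore neither $r_1$ nor a member of $K\setminus\{i\}$. So it is $i$, who holds both $o_{r_k}^t$ and $o_j^s$.

Let $i$ switch to $t$. His top object is now $o_{r_k}^t$, and the top object of $r_k$ is $o_i^t$. By Lemma~\ref{lem:two}, $r_k$ holds $o_i^t$. So $\sigma^{-1}(i)$ misses his target and holds his endowment. Applying \eqref{eq:lock} backwards along $K$, we find that $j$ holds $e_j$. But $i$ has kept $o_j^s$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bttc}}\label{app:bttc}
Let $g$ be bTTC. It has the three properties by Lemma~\ref{lem:exist}. We show that $f=g$ by induction on the number of reports that are not locked.

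Fix a profile $R^*$, let $D$ be the set of agents who are not locked at $R^*$, and assume that $f=g$ at all profiles with fewer than $|D|$ such agents. Every bundle is ranked first by some locked report. So, by Lemma~\ref{lem:menu},
\begin{equation}\label{eq:D}
f_j(R)=g_j(R)\ \text{ for all } j\in D,\ \text{ whenever all agents outside $D$ are locked at $R$.}
\end{equation}

Remove the cycles of $g$ at $R^*$ one at a time, and let $K$ be the set of agents removed up to some stage. Let $\C$ be the set of profiles that agree with $R^*$ on $D\cup K$ and at which all agents outside $D$ are locked. At every profile in $\C$, $g$ can remove the same cycles first. We prove by a second induction, on the stage, that $f$ and $g$ agree on $K$ throughout $\C$. At the last stage this gives $f(R^*)=g(R^*)$.

The claim is trivial for $K=\emptyset$. Assume it for $K$, so that $K$ is closed throughout $\C$. A \textit{top cycle} at $R\in\C$ is a cycle in $N\setminus K$ in which each member's favorite endowment among those of $N\setminus K$ is his successor's. Every top cycle is fully executed by $g$. It suffices to show that, at every $R\in\C$, every top cycle is fully executed by $f$.

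Consider a top cycle $(i)$. If $i\in D$, use \eqref{eq:D}. Otherwise his target is his own or is owned in $K$, and he holds $e_i$ by \eqref{eq:lock}. In a longer top cycle, the target of each locked member is owned by his successor.

Fix a type $t$. The \textit{weight} of a top cycle is the number of its members who are not $t$-locked, including those in $D$. We use a third induction, on the weight. Lemma~\ref{lem:cycle} covers weight $0$. Let $w\ge1$, and assume that top cycles of smaller weight are fully executed throughout $\C$. In Steps 1--4, $R\in\C$ is arbitrary, and $C$ is any top cycle at $R$ with weight $w$ and at least two members. Changes of report outside $C$ leave it a top cycle of weight $w$.\medskip

\noindent\textbf{Step 1.} \textit{Every member of $C\setminus D$ holds his target.} A member $i\in D$ holds $e_{\sigma(i)}$ by \eqref{eq:D}. A locked member $i$ who is not $t$-locked could report $\langle o_{\sigma(i)}^t\rangle$. This lowers the weight and gives him $e_{\sigma(i)}$, so he can obtain his target and therefore holds it. Thus every member who is not $t$-locked holds an object of his successor. Since $w\ge1$, there is such a member, and applying \eqref{eq:lock} forwards along $C$ gives the claim for the $t$-locked members.\medskip

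\noindent\textbf{Step 2.} \textit{Suppose that $r_1\notin C$ holds an object $c_1$ owned in $C$. Then tracing type $t$ from $(K\cup C,\emptyset,c_1)$ stays in $\C$, and stops with $h\in C\setminus D$.}

We have $r_1\notin K$ because $K$ is closed, and $r_1\notin D$ by \eqref{eq:D}. Suppose that $r_1,\dots,r_k\notin D$ have changed their reports, so that the profile is in $\C$. The only endowment that $r_1$ prefers to his own goes to a member of $C$ under $g$. So $g$ leaves $r_1$ with his endowment, and then does the same for $r_2,\dots,r_k$ in turn. By \eqref{eq:D}, the holder of $o_{r_k}^t$ is not in $D$. Nor is he in $K$. Hence the procedure stays in $\C$, and stops with $h=r_1$ or $h\in C\setminus D$.

If $h=r_1$, let him switch to $t$. Then $(r_1,r_k,r_{k-1},\dots,r_2)$ is a locked cycle of $t$-locked agents, and $r_1$ holds $e_{r_k}$ by Lemma~\ref{lem:cycle}. This is impossible, as he has kept $c_1$.\medskip

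\noindent\textbf{Step 3.} \textit{$C$ is closed.} Suppose first that an agent outside $C$ holds $c_1=o_j^t$ with $j\in C$. Apply Step~2. At the final profile, $h\in C\setminus D$ holds $o_{r_k}^t$ and, by Step~1, his target. So he is not $t$-locked. Let him switch to $t$. Then
\[
h\to r_k\to\dots\to r_1\to j\to\dots\to h,
\]
where the last part follows $C$, is a top cycle of weight less than $w$. Hence $h$ holds $e_{r_k}$. But he has kept his former target, which is owned in $C$. This contradiction shows that, at every profile in $\C$, a top cycle of weight $w$ holds all its own type-$t$ objects.

Now suppose that an agent outside $C$ holds any object owned in $C$. Step~2 gives a profile in $\C$ at which a member of $C$ holds $o_{r_k}^t$, contrary to what we have just shown.\medskip

\noindent\textbf{Step 4.} \textit{$C$ is fully executed.} We now know that all top cycles of weight at most $w$ are closed throughout $\C$. Suppose that $i\in C$ holds $o_j^s$ with $j\ne\sigma(i)$. Then $j\in C$ and $i\notin D$. Let $i$ switch to $s$. This creates the top cycle
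\[
C'=(i,j,\sigma(j),\dots,\sigma^{-1}(i)),
\]
read as $(i)$ if $j=i$. It omits $\sigma(i)$, while $i$ keeps his former target, which $\sigma(i)$ owns. So $C'$ is not closed, and its weight exceeds $w$. Only $i$ has changed his report. It follows that, at $R$, agent $i$ and all members of $C$ omitted from $C'$ are $t$-locked.

Write $C=(i_1,\dots,i_q)$ with $i_q$ not $t$-locked, and fix a type $s$. By the preceding paragraph, $i_q$ holds $o_{i_1}^s$. For $\ell<q$, agent $i_\ell$ holds some $o_{i_{\ell'}}^s$, and $\ell'>\ell$, since otherwise $C'$ would omit $i_q$. So $i_{q-1}$ holds $o_{i_q}^s$, then $i_{q-2}$ holds $o_{i_{q-1}}^s$, and so on. As $s$ was arbitrary, $C$ is fully executed. This completes all three inductions.\qed

\subsection{Proof of Theorem~\ref{thm:partition}}\label{app:partition}
Let $g$ be $\F$-TTC, which has the three properties by Lemma~\ref{lem:exist}. Let $f$ have them too. A lexicographic preference induces a lexicographic preference over the \textit{$B_b$-bundles}, that is, over $\prod_{t\in B_b}O^t$.

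Call a lexicographic preference of agent $i$ \textit{standard of depth} $q\in\{0,\dots,p\}$ if its importance order has the following form. It begins with the types in $B_{q+1}\cup\dots\cup B_p$, in each of which $i$ ranks his own object first. It continues with the types in $B_1$, then those in $B_2$, and so on up to $B_q$. By IR, such an agent keeps his objects in the blocks after $B_q$. Every bundle is ranked first by a standard preference of depth $p$.

We use induction on the number $d$ of nonstandard reports and, for given $d$, on the block index $b$. So assume that $f=g$ at profiles with fewer than $d$ nonstandard reports, and that $f$ and $g$ agree on $B_1,\dots,B_{b-1}$ at profiles with at most $d$. At any profile with at most $d$ nonstandard reports, two facts hold.
\begin{itemize}
\item[(a)] An agent with a nonstandard report holds his bundle under $g$. This follows from Lemma~\ref{lem:menu}.
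\item[(b)] An agent with a standard report holds a $B_b$-bundle at least as good as his own. This is clear if his depth is less than $b$. Otherwise he could report a standard preference of depth $b-1$ that induces the same preferences on $B_1,\dots,B_{b-1}$. This would leave his objects in those blocks unchanged, and give him his own objects in all other blocks. So SP gives the claim.\footnote{A similar deviation appears in \citet[Claim~2]{feng2023}.}
\end{itemize}

Fix a profile $R$ with $d$ nonstandard reports. We build a mechanism for the market whose types are those in $B_b$. If $R_i$ is standard, let $\rho_i$ be the preference it induces on $B_b$-bundles. Otherwise, let $\rho_i$ rank the bundles $e_j^{B_b}$ according to $\succ_i^b$, and above all other $B_b$-bundles. In the new market, $i$ may report $\rho_i$ or any lexicographic preference, so the domain is rich.

Translate reports as follows. Put $\iota_i(\rho_i)=R_i$. For $\lambda_i\neq\rho_i$:
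\begin{itemize}
\item if $R_i$ is standard of depth at least $b$, obtain $\iota_i(\lambda_i)$ from $R_i$ by replacing its preference on $B_b$ with $\lambda_i$;
\item otherwise, let $\iota_i(\lambda_i)$ be standard of depth $p$, inducing $\lambda_i$ on $B_b$ and fixed preferences on the other blocks.
\end{itemize}
Each profile $\iota(\lambda)$ has at most $d$ nonstandard reports, and the $B_b$-part of $g(\iota(\lambda))$ is $\mathrm{bTTC}(\lambda)$. Let $\varphi(\lambda)$ be the $B_b$-part of $f(\iota(\lambda))$.\smallskip

\noindent\textit{$\varphi$ satisfies IR and SP.} If $R_i$ is nonstandard, then $\varphi_i(\lambda)=\mathrm{bTTC}_i(\lambda)$ for all $\lambda$, by (a) when $\lambda_i=\rho_i$ and by the induction hypothesis otherwise. So both properties hold for $i$. If $R_i$ is standard, IR follows from (b). Any two of his translated reports that have depth at least $b$ by construction give him the same objects in all types more important than those in $B_b$. So SP of $f$ rules out manipulation between them. The only other report is $R_i$ itself, when its depth is less than $b$. It gives him $e_i^{B_b}$, which is the best bundle for $\rho_i$ and, by (b), is no improvement for any other preference.\smallskip

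\noindent\textit{$\varphi$ is \textsl{pairwise efficient}.} Suppose that, at $\lambda$, two agents each prefer the other's $B_b$-bundle. Consider the corresponding swap at $\iota(\lambda)$. An agent whose translated report is standard gains from it, since that report is lexicographic. An agent $i$ whose translated report is nonstandard holds his bundle $e_i(a)$ under $g$, by (a). By the choice of $\rho_i$, the $B_b$-bundle he prefers is some $e_k^{B_b}$ with $k\succ_i^b a_b$, so he gains by \eqref{eq:one}. This contradicts \textsl{$\F$-pairwise efficiency}.\smallskip

By Theorem~\ref{thm:bttc}, $\varphi$ is bTTC. Evaluating at $\rho$ shows that $f(R)$ and $g(R)$ agree on $B_b$.\qed

\subsection{Proof of Theorem~\ref{thm:frontier}}\label{app:frontier}
Let $f$ satisfy IR, SP, and \textsl{$\F$-pairwise efficiency} on a rich domain.\medskip

\noindent\textbf{Condition (i).} Suppose that distinct $B,B'\in\F$ intersect. Exchanging their names if necessary, take $s\in B\setminus B'$ and $t\in B\cap B'$. Consider lexicographic reports in which the types in $B$ are the most important, with fixed preferences on the other types. On these reports, the $B$-part of $f$ is a mechanism for the market with types $B$ that satisfies IR, SP, and \textsl{pairwise efficiency}. By Theorem~\ref{thm:bttc} it is bTTC.

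Let every agent make $s$ most important and rank his own type-$s$ object first. Then nobody trades in $B$. Let agents 1 and 2 also make $t$ second in importance, each ranking the other's type-$t$ object first. Swapping their $B'$-parts leaves type $s$ unchanged and improves type $t$ for both, a contradiction.\medskip

\noindent\textbf{Condition (ii).} Write $\F=\{B_1,\dots,B_p\}$. Call a lexicographic report \textit{frozen} if the types in $B_0$ are the most important, are ranked in a way fixed in advance, and have the agent's own objects first. A frozen agent keeps his $B_0$-part by IR. So, on frozen profiles, $f$ is a mechanism for the types $T\setminus B_0$ on the lexicographic domain. By Theorem~\ref{thm:partition} it is $\F$-TTC.

Fix $i$ and $R_i\in\D_i$, and let all other agents be frozen. Then $i$ keeps his $B_0$-part whatever he reports, so each bundle in his menu is ranked first by a frozen report. His menu is therefore $\{e_i(a):a\in\prod_bM_b\}$, where the $M_b$ are his TTC menus.

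For any list $M=(M_1,\dots,M_p)$ of subsets of $N$ containing $i$, let $a(M)\in\prod_bM_b$ be such that $e_i(a(M))$ is the $R_i$-best bundle of this product. We must show that $a_b(M)$ is the $\succ_i^b$-best element of $M_b$. We adapt the gate construction of \citet[Sections 3.3--3.4]{wang2026}. Wang uses \textsl{non-bossiness} to find the other agents' objects; here IR determines the one type that matters.\smallskip

\noindent\textit{Claim.} Let $b'\ne b$ and $\ell\neq i$. Suppose that $M$ and $M'$ differ only in coordinate $b'$, with $M_{b'}\subset M'_{b'}$ and $\ell\in M'_{b'}\setminus M_{b'}$. Then $a_b(M)=\ell$ if and only if $a_b(M')=\ell$.\smallskip

We may assume that $\ell\in M_b$. Fix $t\in B_b$. Let all agents other than $i$ make frozen reports in which $t$ is the most important type outside $B_0$, and let them rank owners in the same way in all types of a block, as follows.
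\begin{itemize}
\item In each block $B_q$, the members of $M_q\setminus\{i\}$ rank $i$ first and themselves second.
\item In block $B_{b'}$, the members of $M'_{b'}\setminus(M_{b'}\cup\{\ell\})$ rank $\ell$ first and themselves second.
\item In all remaining cases, an agent ranks himself first.
\end{itemize}
The TTC menus of $i$ are then $M$. If $\ell$ instead ranks $i$ first in block $B_{b'}$, they are $M'$. Let $i$ report $R_i$ in both cases.

At both profiles, IR implies that each $k\ne i$ holds $o_k^t$ or $o_i^t$. So if $i$ holds $o_k^t$, for any $k\in N$, then $k$ holds $o_i^t$. Thus $\ell$ holds $o_i^t$ exactly when $i$ holds $o_\ell^t$. Under both of his reports, $\ell$ keeps his $B_0$-part, type $t$ comes next in importance, and $o_i^t$ is his favorite object of that type. By SP he holds $o_i^t$ at both profiles or at neither. This proves the claim.\smallskip

Now take any $M$ and $b'\ne b$, and obtain $M^\circ$ by replacing $M_{b'}$ with $\{i\}$. Let $\ell\ne i$. If $\ell\in M_{b'}$, apply the claim to $M^\circ$ and $M$. Otherwise, compare each of them with the list in which $M_{b'}$ is replaced by $M_{b'}\cup\{\ell\}$. In both cases, $a_b(M)=\ell$ if and only if $a_b(M^\circ)=\ell$. Hence $a_b(M)=a_b(M^\circ)$. Repeating this for all $b'\ne b$ reduces every other coordinate to $\{i\}$, and then $a_b$ is the $\succ_i^b$-best element of $M_b$ by definition.\qed

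\section{Appendix: independence of the properties}\label{app:indep}
Let $m\ge2$. None of the three properties in Theorems~\ref{thm:bttc} and~\ref{thm:partition} can be dropped, as the standard examples in \citet[Appendix B]{feng2023} show. The no-trade mechanism violates only efficiency, and a serial dictatorship violates only IR. A mechanism that selects an individually rational and Pareto efficient allocation is \textsl{$\F$-pairwise efficient} for every $\F$, so by Theorem~\ref{thm:frontier} it violates SP.

It remains to explain why Example~9 of \citet{feng2023} does not contradict Theorem~\ref{thm:bttc}.

\begin{example}[\textbf{A manipulation of Feng's bossy mechanism}]
Let $n=3$ and $m=2$, with lexicographic preferences. If agent 1's favorite bundle is $e_2$, that mechanism selects
\[
y=\big(e_2,\ (o_1^1,o_3^2),\ (o_3^1,o_1^2)\big)
\]
whenever $y$ Pareto dominates the bTTC allocation. If his favorite bundle is neither $e_2$ nor $e_3$, it selects the bTTC allocation. Consider the following profile, in which each agent's more important type is listed first:
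\begin{align*}
R_1&:\ o_2^1,o_1^1,o_3^1;\quad o_1^2,o_2^2,o_3^2,\\
R_2&:\ o_3^2,o_2^2,o_1^2;\quad o_1^1,o_2^1,o_3^1,\\
R_3&:\ o_3^1,o_1^1,o_2^1;\quad o_1^2,o_2^2,o_3^2.
\end{align*}
Under bTTC, agent 3 keeps $e_3$, then agent 2 keeps $e_2$, and so agent 1 keeps $e_1$, whatever he reports. His favorite bundle is $(o_2^1,o_1^2)$, so the mechanism gives him $e_1$. If he moves $o_2^2$ to the top of type 2, then $y$ gives every agent his reported favorite bundle and is selected. Since $e_2\mathrel{P_1}e_1$, the mechanism violates SP. The step that fails in Feng's verification is the assertion that agent 1 always receives his bTTC bundle.\hfill$\diamond$
\end{example}

\begin{thebibliography}{99}
\bibitem[Ekici(2024)]{ekici2024} Ekici, \"O. (2024). Pair-efficient reallocation of indivisible objects. \textit{Theoretical Economics} 19, 551--564.
\bibitem[Feng(2023)]{feng2023} Feng, D. (2023). Efficiency in multiple-type housing markets. arXiv:2308.14989.
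\bibitem[Feng et~al.(2024)]{fkk2024} Feng, D., B. Klaus, and F. Klijn (2024). Characterizing the typewise top-trading-cycles mechanism for multiple-type housing markets. \textit{Games and Economic Behavior} 146, 234--254.
\bibitem[Konishi et~al.(2001)]{konishi2001} Konishi, H., T. Quint, and J. Wako (2001). On the Shapley--Scarf economy: the case of multiple types of indivisible goods. \textit{Journal of Mathematical Economics} 35, 1--15.
\bibitem[Moulin(1995)]{moulin1995} Moulin, H. (1995). \textit{Cooperative Microeconomics: A Game-Theoretic Introduction}. Princeton University Press.
\bibitem[P\'apai(2003)]{papai2003} P\'apai, S. (2003). Strategyproof exchange of indivisible goods. \textit{Journal of Mathematical Economics} 39, 931--959.
\bibitem[Roth(1982)]{roth1982} Roth, A. E. (1982). Incentive compatibility in a market with indivisible goods. \textit{Economics Letters} 9, 127--132.
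\bibitem[Sethuraman(2016)]{sethuraman2016} Sethuraman, J. (2016). An alternative proof of a characterization of the TTC mechanism. \textit{Operations Research Letters} 44, 107--108.
\bibitem[Shapley and Scarf(1974)]{shapley1974} Shapley, L. and H. Scarf (1974). On cores and indivisibility. \textit{Journal of Mathematical Economics} 1, 23--37.
\bibitem[Wako(2005)]{wako2005} Wako, J. (2005). Coalition-proof Nash allocation in a barter game with multiple indivisible goods. \textit{Mathematical Social Sciences} 49, 179--199.
\bibitem[Wang(2026)]{wang2026} Wang, P. (2026). How much separability does typewise top trading cycles need? arXiv:2612.50394.
\end{thebibliography}

\end{document}
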